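\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\h}{{\mathfrak h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qf}{\mathsf{q}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fusion rules for lattice orbifolds]
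{Fusion rules for orbifold models of lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite even lattice and $G$ a finite group of automorphisms of $V_L$.
For every commuting pair in $G$, we evaluate the $S$-matrix of the twisted trace functions
as a finite sum over lattice vectors. This yields the $S$-matrix and the fusion rules of $V_L^G$.
We also decide, for arbitrary $G$, whether every irreducible $V_L^G$-module is a simple current.
\end{abstract}

\maketitle

\section{Introduction}

The twisted modules of the vertex operator algebra (VOA) $V_L$ of a positive definite even lattice $L$
are known explicitly \cite{BK,DL,Lep}. If $G$ is a finite group of automorphisms, then they contain
all irreducible modules of the orbifold model $V_L^G$ \cite{DRX}.
The fusion rules of $V_L^G$ are much less understood.
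Abe, Lam and Yamada \cite{ALY} considered an isometry of odd prime order of certain lattices
built from $\sqrt2A_{p-1}$ and two codes. They proved that the orbifold model has a group-like fusion,
that is, all its irreducible modules are simple currents, exactly when one of the codes is self-dual.

In this paper, we treat all $L$ and all finite $G\subset\Aut(V_L)$.
We decide when $V_L^G$ has a group-like fusion,
and we give a formula for its $S$-matrix, hence for its fusion rules, whether or not this is the case.

The closest earlier results are the following.
Lam \cite{Lam} extended the criterion of \cite{ALY} to all cyclic groups $\la g\ra$, where it reads
$(1-g)L^\circ\subset L$ for the dual lattice $L^\circ$. For fixed-point-free $g$ satisfying this condition,
he determined the fusion group by means of an auxiliary unimodular lattice and \cite{EMS}
(see also \cite{Mol}).
Without the condition, fusion rules are known in special cases, such as a lift of $-1$ \cite{ADL}
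and permutations of small order \cite{DXY}.
Bakalov, Elsinger, Kac and Todorov \cite{BEKT} found the modular transformations of the characters
for isometries of prime order. Characters may be linearly dependent, so they need not determine the $S$-matrix.
On the categorical side, Galindo, Lentner and M\"oller \cite{GLM} determined the module category
for a lift of $-1$ and sketched a procedure for other isometries.
Gannon and Riesen \cite{GR} described the categories in cohomological terms
when $G$ fixes every irreducible module, and studied actions without nontrivial fixed modules.

We now describe our results. Let $\cN\subset\Aut(V_L)$ be the group of all unitary lifts of isometries of $L$.
Every finite abelian subgroup of $\Aut(V_L)$ is conjugate into $\cN$.
For commuting $g,h\in\cN$ of finite order, we compute the twisted trace functions of the vectors $e^a$, $a\in\widehat L$,
and not only that of the vacuum. Together with a lattice subVOA fixed by $g$ and $h$,
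these vectors separate the twisted modules. We obtain
\[
S_{M,N}=\frac{\kappa(g,h)}{|F_h|\sqrt{\det L^{\la g,h\ra}}}
\sum_{\alpha,x}e^{-\pi\ii\la R_g\alpha,R_h\alpha\ra-2\pi\ii\la x,y\ra}\,
\chi_M(a,x)\overline{\chi_N(a,y)}
\]
for an irreducible $h$-stable $g$-twisted module $M$ and an irreducible $g$-stable $h$-twisted module $N$
(Theorem \ref{thm:S}). Here the sum is finite, $\kappa(g,h)$ is an elementary constant,
$R_g$ is $(1-g)^{-1}$ away from the fixed space of $g$, and $\chi_M,\chi_N$ are traces of explicit finite matrices.
Nothing is assumed about the orders, the fixed points, the lifts, or the action on $L^\circ/L$.
By the general theory of \cite{DRX,DRX2}, this gives the $S$-matrix and the fusion rules of $V_L^G$
(Theorem \ref{thm:orb}).

We then show that $V_L^G$ has a group-like fusion if and only if $G$ is abelian and three lattice conditions hold
(Theorem \ref{thm:gl}). The first is Lam's condition, the second concerns pairs of generators,
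and the third evaluates a Gauss sum for triples of generators. Neither of the last two can be omitted in general.
They are automatic for the usual lift of a subgroup of $O(L)$ of odd order,
so in this case the criterion is that $G$ is abelian and acts trivially on $L^\circ/L$ (Corollary \ref{cor:odd}).
For a cyclic group with a group-like fusion, we give a closed formula for the quadratic space of irreducible modules,
with fixed points and arbitrary lifts allowed (Theorem \ref{thm:cyc}).

We note the limits of these results. We determine the modular data, but not the associativity constraints
of the module category, except in the group-like case, where the quadratic space determines them.
If $G$ is not conjugate into $\cN$, then Theorem \ref{thm:orb} takes as input
the projective characters of the stabilizers of the twisted modules. Theorem \ref{thm:gl} needs no such input.
For nonsolvable $G$, we rely on the preprint \cite{Rie} for the $C_2$-cofiniteness of $V_L^G$.

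The contents are as follows. Section \ref{S2} states the results from orbifold theory that we use.
Section \ref{S3} describes the twisted $V_L$-modules in a convenient normalization.
The $S$-matrices are computed in Section \ref{S4}.
In Section \ref{S5}, we prove the criterion for a group-like fusion and study the fusion group.
The Appendix contains two transformation formulas for $q$-series.

\section{Preliminaries}\label{S2}

We write $\ii=\sqrt{-1}$, $\e(t)=e^{2\pi\ii t}$ and $q=\e(\tau)$.
A VOA is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type.
In this section $V$ is such a VOA, of central charge $c_V$, and $G\subset\Aut(V)$ is a finite group.
We assume that every irreducible $g$-twisted module ($g\in G$) other than $V$ has a positive lowest conformal weight.

\subsection{Twisted modules and trace functions}

Our convention is that the modes $v_{(n)}$ on a $g$-twisted module have $n\in s+\Z$ if $gv=\e(-s)v$.
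For $h\in\Aut(V)$, the module $M\circ h$ is $M$ with vertex operators $Y_M(hv,z)$.
Let $\Irr(g)$ be the set of classes of irreducible $g$-twisted modules.
For $h\in G$ commuting with $g$, let $\Irr(g,h)$ be the subset of \emph{$h$-stable} ones, that is, $M\circ h\cong M$.
For $M\in\Irr(g,h)$ we fix an operator $\varphi_M(h)$ \emph{of finite order} with
\[
\varphi_M(h)Y_M(v,z)\varphi_M(h)^{-1}=Y_M(hv,z),\qquad \varphi_M(1)=1.
\]
It is unique up to a root of unity, and $\e(L_0)$ is a possible choice of $\varphi_M(g)$.
These operators form a projective representation of the stabilizer $G_M$ of $M$. Set
\[
Z_M(v,h,\tau)=\tr_M o(v)\varphi_M(h)q^{L_0-c_V/24},\qquad Z_M(v,\tau)=Z_M(v,1,\tau),
\]
where $o(v)$ is the weight-preserving mode of $v$. We write $\wt[v]$ for the weight in Zhu's grading \cite{Zhu}.

\begin{theorem}\label{thm:gen}
\begin{enumerate}
\item[(1)] {\rm(\cite{CM,Miy} for solvable $G$; \cite{McR,Rie} in general)} $V^G$ is strongly rational.
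\item[(2)] {\rm(\cite{DLM,Zhu}, see \cite[Section 2.2]{DRX})} Let $g,h\in G$ commute.
The functions $Z_M(\,\cdot\,,h,\,\cdot\,)$, $M\in\Irr(g,h)$, are linearly independent, and there are constants $S_{M,N}$ with
\[
Z_M(v,h,-1/\tau)=\tau^{\wt[v]}\sum_{N\in\Irr(h,g^{-1})}S_{M,N}Z_N(v,g^{-1},\tau).
\]
\item[(3)] {\rm(\cite{MT}, \cite[Section 3]{DRX})} Every irreducible $V^G$-module $X$ occurs in the irreducible twisted modules
of exactly one $G$-orbit. For fixed $M$, the nonzero spaces $\Hom_{V^G}(X,M)$ are the irreducible projective representations
of $G_M$ with the cocycle of $\varphi_M$, each taken once.
\end{enumerate}
\end{theorem}

We denote by $\omega_{X,M}(h)$ the trace of $\varphi_M(h)$ on $\Hom_{V^G}(X,M)$.

\subsection{Simple currents and $S$-matrices}

Let $U$ be $V$ or $V^G$, let $\Irr(U)$ be the set of classes of irreducible $U$-modules, and write $0$ for the class of $U$.
The \emph{$S$-matrix} of $U$ is given by Theorem \ref{thm:gen} (2) for $U$ with $g=h=1$.

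\begin{theorem}\label{thm:ver}
\begin{enumerate}
\item[(1)] {\rm(\cite{DLN,Hua})} The $S$-matrix is symmetric and unitary, and the fusion rules are
$N_{X,Y}^{W}=\sum_{T}S_{X,T}S_{Y,T}\overline{S_{W,T}}/S_{0,T}$.
\item[(2)] {\rm(\cite{DJX})} $S_{X,0}\ge S_{0,0}>0$, and $S_{X,0}=S_{0,0}$ if and only if $X$ is a simple current.
\item[(3)] {\rm(\cite{EMS})} If $U$ has a group-like fusion, then the conformal weight modulo $\Z$ is a quadratic form $\qf$
on the group $\Irr(U)$. Its bilinear form $\bl$ is nondegenerate, and $S_{X,Y}=|\Irr(U)|^{-1/2}\e(-\bl(X,Y))$.
\end{enumerate}
\end{theorem}

By (1) and (2), $U$ has a group-like fusion if and only if $|\Irr(U)|=S_{0,0}^{-2}$.

\section{Lattice VOAs and twisted modules}\label{S3}

\subsection{Lattice VOAs and their automorphisms}

Let $(L,\la\cdot,\cdot\ra)$ be a positive definite even lattice. Set $E=\R\otimes L$, $\h=\C\otimes L$,
$|x|^2=\la x,x\ra$ and $A=L^\circ/L$. Let $\widehat L$ be the central extension of $L$ by the unit circle with commutator
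$(-1)^{\la\alpha,\beta\ra}$. \emph{The letters $a,b,c$ always denote elements of $\widehat L$ lying over $\alpha,\beta,\gamma\in L$.}
The VOA $V_L$ is generated by $\h$ and vectors $e^a$, $a\in\widehat L$ \cite{FLM}.
It is strongly rational, its irreducible modules $V_{L+\lambda}$ form the group $A$ under fusion, and $\qf(V_{L+\lambda})=|\lambda|^2/2$.

Let $\cN$ be the group of automorphisms of $\widehat L$ which fix the circle pointwise and induce isometries of $L$.
It acts on $V_L$ by $e^a\mapsto e^{ga}$, and we use the same letter for $g\in\cN$ and the induced isometry.
It is generated by the maps $t_u:a\mapsto\e(\la u,\alpha\ra)a$, $u\in E$,
and the finite group $O(\widehat L)$ of elements preserving the usual double cover of $L$.

\begin{lemma}\label{lem:conj}
A finite group $G\subset\Aut(V_L)$ is conjugate to a subgroup of $\cN$ if $G$ is supersolvable
(for instance abelian) or if $L$ has no roots.
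\end{lemma}

\begin{proof}
The Lie algebra $(V_L)_1$ is reductive with Cartan subalgebra $\h$, and it equals $\h$ if $L$ has no roots.
A finite supersolvable group of automorphisms stabilizes a Cartan subalgebra \cite{BM},
and all Cartan subalgebras are conjugate under the automorphisms $\exp(v_{(0)})$, $v\in(V_L)_1$.
So we may assume that $G$ stabilizes $\h$.
Then $g\in G$ induces an isometry of $L$, and $ge^a=r_g(\alpha)e^{a'}$ with $r_g(\alpha)>0$ and $a'$ over $g\alpha$.
The maps $\log r_g$ form a $1$-cocycle of $G$ in the real vector space $\Hom(L,\R)$.
It is a coboundary, so it is removed by conjugation with $\exp(u_{(0)})$ for some $u\in E$.
\end{proof}

\subsection{$g$-twisted $V_L$-modules}

Let $g\in\cN$ have finite order. Let $P_g$ be the orthogonal projection onto the fixed space $E^g$, and set
\[
L^g=L\cap E^g,\qquad L_g=L\cap\ker P_g,\qquad F_g=L_g/(1-g)L.
\]
The group $F_g$ is finite. Define $K_g$ to be $(1+g)(1-g)^{-1}$ on $\ker P_g$ and $0$ on $E^g$.
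It is skew-symmetric. We set $R_g=(1+K_g)/2$, which is $(1-g)^{-1}$ on $\ker P_g$ and $1/2$ on $E^g$.

For $s\in\Q/\Z$, let $\h_s$ be the $\e(-s)$-eigenspace of $g$ and $\alpha_s$ the component of $\alpha$ in it.
\emph{We put $\cot\pi s=0$ for $s=0$.} Then $\ii K_g=\cot\pi s$ on $\h_s$. Set
$\rho_g=\frac14\sum_{0<s<1}s(1-s)\dim\h_s$ and
\[
\varpi(s)=\lim_{r\to1^-}\Bigl(-\log(1-r)-\sum_{0<n\in s+\Z}\frac{r^n}{n}\Bigr),\qquad
\varpi^+(s)=\frac{\varpi(s)+\varpi(-s)}2 .
\]
For $0<s\le1$ we have $\varpi(s)=\gamma_E+\Gamma'(s)/\Gamma(s)$, where $\gamma_E$ is Euler's constant.
Hence $\varpi(0)=0$ and $\varpi(s)=\varpi^+(s)-\frac\pi2\cot\pi s$.

By a \emph{$g$-system} we mean a space $\Omega=\bigoplus_{x\in E^g}\Omega_x$ with operators
$U_a:\Omega_x\to\Omega_{x+P_g\alpha}$, $a\in\widehat L$, such that $U_\zeta=\zeta$ for $\zeta$ in the circle and
\begin{align}
U_aU_b&=\e\bigl(\tfrac14\la K_g\alpha,\beta\ra\bigr)U_{ab},\label{U1}\\
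U_{ga}&=\e\bigl(\la\alpha,x\ra+\tfrac12|P_g\alpha|^2\bigr)U_a\quad\text{on }\Omega_x.\label{U2}
\end{align}
These relations imply $U_{a^{-1}}=U_a^{-1}$ and
\begin{equation}\label{U3}
U_{g(a)a^{-1}}=\e\bigl(\tfrac14\la K_gg\alpha,\alpha\ra+\la\alpha,x\ra-\tfrac12|P_g\alpha|^2\bigr)\quad\text{on }\Omega_x.
\end{equation}
Let $M(1)(g)$ be the $g$-twisted Fock space of $\h$, on which $\alpha(n)=\alpha_s(n)$ for $n\in s+\Z$. Set
\[
E^\pm(\alpha,z)=\exp\Bigl(\mp\sum_{n>0}\frac{\alpha(\pm n)}{n}z^{\mp n}\Bigr),\qquad
C(\alpha)=\exp\Bigl(\frac12\sum_s\varpi^+(s)\la\alpha_s,\alpha\ra\Bigr).
\]

\begin{proposition}\label{prop:tw}
The irreducible $g$-twisted $V_L$-modules correspond bijectively to the irreducible $g$-systems, by $M=M(1)(g)\otimes\Omega$.
The operator $u(0)$ acts on $\Omega_x$ as $\la u,x\ra$, the weight of $1\otimes\Omega_x$ is $\rho_g+|x|^2/2$, and
\begin{equation}\label{eq:Y}
Y(e^a,z)=C(\alpha)E^-(\alpha,z)E^+(\alpha,z)U_az^{\alpha(0)+(|P_g\alpha|^2-|\alpha|^2)/2}.
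\end{equation}
\end{proposition}

\begin{proof}
For $g\in O(\widehat L)$, this is the classification of \cite{BK} (see also \cite{DL,Lep}) in a different normalization.
It is stated there for $U'_a=C(\alpha)U_a$, with the relations \eqref{U2} and $U'_aU'_b=B(\alpha,\beta)^{-1}U'_{ab}$.
Here $B(\alpha,\beta)$ is the value at $w=z$ of $(1-w/z)^{-\la\alpha,\beta\ra}$ times the contraction of
$E^+(\alpha,z)$ with $E^-(\beta,w)$. The contraction is
$\exp(-\sum_s\la\alpha_s,\beta\ra\sum_{0<n\in s+\Z}(w/z)^n/n)$, so
$B(\alpha,\beta)=\exp\sum_s\varpi(s)\la\alpha_s,\beta\ra$. Therefore
\[
\frac{C(\alpha+\beta)}{C(\alpha)C(\beta)B(\alpha,\beta)}
=\exp\Bigl(\frac\pi2\sum_s\cot(\pi s)\la\alpha_s,\beta\ra\Bigr)=\e\bigl(\tfrac14\la K_g\alpha,\beta\ra\bigr),
\]
which gives \eqref{U1}.

A general $g$ is conjugate by some $t_u$ to $t_\mu g_0$, with $g_0\in O(\widehat L)$ and $\mu\in E^g$.
The conjugation only multiplies $U_a$ by a character of $L$.
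Li's $\Delta$-operator \cite{Li} identifies $g_0$-twisted with $t_\mu g_0$-twisted modules.
It replaces $u(0)$ by $u(0)+\la u,\mu\ra$ and multiplies $Y(e^a,z)$ by $z^{\la\mu,\alpha\ra}$.
This shifts the grading by $\mu$, and so turns $g_0$-systems into $t_\mu g_0$-systems and preserves \eqref{eq:Y}.
\end{proof}

By Lemma \ref{lem:conj} and Proposition \ref{prop:tw}, the positivity assumption of Section \ref{S2} holds for $V_L$ and every finite $G$. Set
\[
\Lambda(M)=\{x\mid\Omega_x\ne0\},\qquad
\Lambda_g=\{x\in E^g\mid ga=\e(\la\alpha,x\ra)a\text{ whenever }\alpha\in L^g\}.
\]
The set $\Lambda_g$ is a coset of $(L^g)^\circ=P_gL^\circ$.

\begin{lemma}\label{lem:fin}
For $M\in\Irr(g)$, the set $\Lambda(M)$ is a coset of $P_gL$ in $\Lambda_g$.
For $x\in\Lambda_g$, the map $M\mapsto\Omega_x$ is a bijection from the $M\in\Irr(g)$ with $x\in\Lambda(M)$
to the irreducible modules of a twisted group algebra of $F_g$.
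\end{lemma}

\begin{proof}
Relation \eqref{U2} for $\alpha\in L^g$ gives $\Lambda(M)\subset\Lambda_g$.
The $U_a$ are invertible, so an irreducible system is induced from any of its nonzero components.
Thus $\Lambda(M)$ is a coset of $P_gL$, and $\Omega_x$ is irreducible under the $U_a$ with $\alpha\in L_g$ and determines $M$.
By \eqref{U3}, the elements over $(1-g)L$ act on $\Omega_x$ by scalars depending only on $g$ and $x$.
So $\Omega_x$ is a module for a twisted group algebra of $F_g$ which is independent of $M$.

At least one $M$ exists \cite{DLM}. For $\lambda\in L^\circ$, multiplying $U_a$ by $\e(\la\lambda,R_g\alpha\ra)$
and shifting the grading by $P_g\lambda$ gives another system, since $R_g(g-1)=P_g-1$.
Hence every $x\in\Lambda_g$ occurs. We may also multiply $U_a$ by any character of $L/(1-g)L$.
This reaches all irreducible modules of the twisted group algebra, as $F_g$ is abelian.
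\end{proof}

In particular, $\Omega$ has an inner product, unique up to a scalar, in which the $\Omega_x$ are orthogonal and the $U_a$ are unitary.
Put $d=\dim\Omega_x$. Let $x,x'\in\Lambda(M)$, and let $T:\Omega_x\to\Omega'_x$ be a linear map to the system of some $M'\in\Irr(g)$.
By Schur's lemma,
\begin{equation}\label{eq:schur}
\sum_{\substack{\beta\in L/(1-g)L\\P_g\beta=x'-x}}U_bTU_b^{-1}\big|_{\Omega_{x'}}=
\begin{cases}\frac{|F_g|}{d}\tr T&\text{if }M'=M,\\0&\text{if }M'\not\cong M.\end{cases}
\end{equation}

\subsection{Stable modules}\label{S3.3}

Let $h\in\cN$ have finite order and commute with $g$.
By \eqref{eq:Y}, a module $M\in\Irr(g)$ is $h$-stable if and only if $\Omega$ has an invertible operator $\varphi$ with
\[
\varphi\Omega_x=\Omega_{hx},\qquad\varphi U_a\varphi^{-1}=U_{ha}.
\]
In this case $\varphi_M(h)$ is the tensor product of the natural action of $h$ on $M(1)(g)$ with such a $\varphi$.
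The operator $\varphi$ preserves the inner product up to a scalar and has finite order, so it is unitary.
For $x\in E^g$ and $P_g\alpha=(1-h)x$, we define
\[
\chi_M(a,x)=\tr\bigl(U_a\varphi\,|\,\Omega_x\bigr),
\]
which is zero if $x\notin\Lambda(M)$. The operators $U_a\varphi$ on $\Omega_x$ are, up to phases,
the products of one unitary operator with the $U_b$, $\beta\in L_g$. So Schur orthogonality for $F_g$ gives
\begin{equation}\label{eq:orth}
\sum_{\substack{\alpha\in L/(1-g)L\\P_g\alpha=(1-h)x}}\chi_{M'}(a,x)\overline{\chi_M(a,x)}=\delta_{M,M'}|F_g|
\end{equation}
for $M,M'\in\Irr(g,h)$ and $x\in\Lambda(M)$, with any choice of representatives. Moreover, \eqref{eq:schur} gives
\begin{equation}\label{eq:phi}
\sum_{\beta\in F_g}U_{hb}U_a^{-1}U_b^{-1}=\frac{|F_g|}{d}\,\overline{\chi_M(a,x)}\,\varphi\quad\text{on }\Omega_x.
\end{equation}
This is nonzero for some $a$ by \eqref{eq:orth}. If $M$ is not $h$-stable, then the left side is zero for all $a$, by \eqref{eq:schur}.
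Thus stability, the operator $\varphi$ and the function $\chi_M$ are all computed from the $U_a$ by finite sums.

\section{$S$-matrices and fusion rules}\label{S4}

\subsection{Trace functions}

Let $g,h\in\cN$ commute and have finite order. Let $H=\la g,h\ra$ and let $P_H=P_gP_h$ be the projection onto $E^H$.
Let $\h_{s,t}$ be the subspace on which $g=\e(-s)$ and $h=\e(-t)$, and put
\[
d_{s,t}=\dim\h_{s,t},\qquad m_{s,t}=\la\alpha_{s,t},\alpha\ra .
\]
Both numbers are invariant under $(s,t)\mapsto(-s,-t)$.

For $0\le s<1$, put $B_2(s)=s^2-s+\frac16$. Put $\saw s=s-\frac12$ for $0<s<1$ and $\saw0=0$.
Let $\delta_s$ be $1$ for $s=0$ and $0$ otherwise; a term with a vanishing factor $\delta_s$ is omitted.
For $(s,t)\ne(0,0)$ we define
\begin{align*}
D_{s,t}(\tau)&=\sum_\pm\sum_{0<n\in\pm s+\Z}\sum_{k\ge1}\frac{\e(\pm kt)q^{nk}}{k}-\pi\ii\tau B_2(s),\\
J_{s,t}(\tau)&=\sum_\pm\sum_{0<n\in\pm s+\Z}\sum_{k\ge1}\frac{\e(\pm kt)q^{nk}}{n}-\varpi^+(s)-\frac{2\pi\ii\tau\,\delta_s}{|1-\e(t)|^2}.
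\end{align*}
For $\alpha\in L$ with $P_H\alpha=0$, set
\[
\Phi_{g,h}(\alpha,\tau)=\exp\Bigl(\frac12\sum_{(s,t)\ne(0,0)}\bigl(d_{s,t}D_{s,t}(\tau)-m_{s,t}J_{s,t}(\tau)\bigr)\Bigr).
\]
For $p\in E^H$, there is a unique $x=x(p)\in E^g$ with $P_Hx=p$ and $(1-h)x=P_g\alpha$.

Let $L'=\{\beta\in L^H\mid gb=hb=b\}$. It has finite index in $L^H$, and $H$ fixes $V_{L'}$ pointwise.
If $P_H\alpha=0$, then $e^a$ lies in the commutant of $V_{L'}$.
We write $w\otimes e^a=w_{(-1)}e^a$ for $w\in V_{L'}$. Its weight in Zhu's grading is $\wt[w]+|\alpha|^2/2$.

\begin{lemma}\label{lem:trace}
For $M\in\Irr(g,h)$, $w\in V_{L'}$ and $P_H\alpha=0$,
\[
Z_M(w\otimes e^a,h,\tau)=\Phi_{g,h}(\alpha,\tau)\sum_{p\in L'^\circ/L'}\chi_M(a,x(p))\,Z_{V_{L'+p}}(w,\tau).
\]
\end{lemma}

\begin{proof}
As a $V_{L'}$-module, $M=\bigoplus_pV_{L'+p}\otimes M^p$. We identify $M^p$ with the tensor product
of $\bigoplus_{P_Hx=p}\Omega_x$ and the twisted Fock space of $(\h^H)^\perp$.
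The operators $Y(e^a,z)$ and $\varphi_M(h)$ commute with $V_{L'}$, so it remains to compute the trace on $M^p$.

The operator $U_a\varphi$ maps $\Omega_x$ to $\Omega_{hx+P_g\alpha}$. Hence only $x=x(p)$ contributes.
For this $x$, the power of $z$ in $z^{|\alpha|^2/2}Y(e^a,z)$ is $\la\alpha,hx\ra+|P_g\alpha|^2/2=(|x|^2-|hx|^2)/2=0$.
So $\Omega$ contributes $\chi_M(a,x)q^{(|x|^2-|p|^2)/2}$, where
\[
|x|^2-|p|^2=\sum_{t\ne0}\frac{m_{0,t}}{|1-\e(t)|^2}.
\]
For $|r|<1$, the binomial series gives
\[
\tr_{\C[X]}\bigl(e^{uX}e^{u'\partial_X}r^{X\partial_X}\bigr)=\frac1{1-r}\exp\frac{uu'r}{1-r}.
\]
For $0<n\in s+\Z$, the creation operators $u(-n)$ with $u\in\h_{-s,-t}$ give $d_{s,t}$ such variables, with $r=\e(t)q^n$.
In $E^-(\alpha,z)E^+(\alpha,z)$, the corresponding products $uu'$ add up to $-m_{s,t}/n$.
Therefore the Fock space contributes
\[
\prod_{(s,t)\ne(0,0)}\ \prod_{0<n\in s+\Z}\exp\Bigl(\sum_{k\ge1}\Bigl(\frac{d_{s,t}}k-\frac{m_{s,t}}n\Bigr)\e(kt)q^{nk}\Bigr).
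\]
The remaining factors are $C(\alpha)$ and $\prod_{(s,t)\ne(0,0)}q^{-d_{s,t}B_2(s)/4}$.
The latter comes from $\rho_g$ and the central charge of $(\h^H)^\perp$.
Symmetrizing under $(s,t)\mapsto(-s,-t)$, we see that the product of all factors is $\chi_M(a,x)\Phi_{g,h}(\alpha,\tau)$.
\end{proof}

We define
\[
\kappa(g,h)=\e\Bigl(\frac12\sum_{s,t}d_{s,t}\saw s\saw t\Bigr)
\left(\frac{\prod_{t\ne0}|1-\e(t)|^{d_{0,t}}}{\prod_{s\ne0}|1-\e(s)|^{d_{s,0}}}\right)^{1/2}.
\]

\begin{lemma}\label{lem:Phi}
If $P_H\alpha=0$, then
\[
\Phi_{g,h}(\alpha,-1/\tau)=\tau^{|\alpha|^2/2}\,\kappa(g,h)\,\e\bigl(-\tfrac12\la R_g\alpha,R_h\alpha\ra\bigr)\,\Phi_{h,g^{-1}}(\alpha,\tau).
\]
\end{lemma}

\begin{proof}
For the pair $(h,g^{-1})$, the space $\h_{s,t}$ has the label $(t,-s)$. We apply Proposition \ref{prop:app}.
The functions $D_{s,t}$ produce $\kappa(g,h)$. Since $\sum m_{s,t}=|\alpha|^2$ and
$\sum m_{s,t}\cot\pi s\cot\pi t=\la K_g\alpha,K_h\alpha\ra$, the functions $J_{s,t}$ produce
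\[
(\tau/\ii)^{|\alpha|^2/2}\e\bigl(-\tfrac18\la K_g\alpha,K_h\alpha\ra\bigr).
\]
Finally, $|\alpha|^2+\la K_g\alpha,K_h\alpha\ra=4\la R_g\alpha,R_h\alpha\ra$, because $K_g$ and $K_h$ are skew-symmetric.
\end{proof}

\subsection{The $S$-matrix of twisted modules}

\begin{theorem}\label{thm:S}
Let $L$ be a positive definite even lattice, let $g,h\in\cN$ be commuting elements of finite order, and put $H=\la g,h\ra$.
Let $M\in\Irr(g,h)$ and $N\in\Irr(h,g^{-1})$, and choose any $y\in\Lambda(N)$. Then
\[
S_{M,N}=\frac{\kappa(g,h)}{|F_h|\sqrt{\det L^H}}\sum_\alpha\sum_x
\e\bigl(-\tfrac12\la R_g\alpha,R_h\alpha\ra-\la x,y\ra\bigr)\chi_M(a,x)\overline{\chi_N(a,y)}.
\]
Here $\alpha$ runs over representatives of the $|F_h|$ classes in $L/(1-h)L$ with $P_h\alpha=(1-g^{-1})y$,
and $x$ runs over the elements of $\Lambda(M)$ with $(1-h)x=P_g\alpha$, modulo $L^H$.
The determinant of the zero lattice is $1$.
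\end{theorem}

\begin{proof}
Let $P_h\alpha=(1-g^{-1})y$. Then $P_H\alpha=0$, and $P_Hy\in L'^\circ$ because $y\in\Lambda_h$.
We put $v=w\otimes e^a$ in Theorem \ref{thm:gen} (2) and apply Lemma \ref{lem:trace} to both sides.
The left side is transformed by Lemma \ref{lem:Phi} and by the $S$-matrix $(\det L')^{-1/2}\e(-\la p,p'\ra)$ of $V_{L'}$.
The nowhere vanishing function $\Phi_{h,g^{-1}}$ then cancels. The trace functions of $V_{L'}$ are linearly independent,
so we may compare the coefficients of $Z_{V_{L'+p'}}$ for $p'=P_Hy$.
As $\la x,y\ra=\la P_Hx,P_Hy\ra$ for $x\in E^g$, we obtain
\begin{equation}\label{eq:key}
\sum_{N'}S_{M,N'}\chi_{N'}(a,y)=\frac{\kappa(g,h)\,\e(-\frac12\la R_g\alpha,R_h\alpha\ra)}{\sqrt{\det L'}}
\sum_{x\bmod L'}\e(-\la x,y\ra)\chi_M(a,x).
\end{equation}

Let $\beta\in L^H$. On the system of $M$, the operator $U_b$ commutes with $U_a$. Also
$\varphi U_b\varphi^{-1}=U_{hb}=\e(\la\beta,y\ra)U_b$, since $y\in\Lambda_h$.
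Hence $\chi_M(a,x+\beta)=\e(\la\beta,y\ra)\chi_M(a,x)$, and the last summand of \eqref{eq:key} depends only on $x$ modulo $L^H$.
Since $\det L'=[L^H:L']^2\det L^H$, we may replace $L'$ by $L^H$ in \eqref{eq:key}.
Now multiply by $\overline{\chi_N(a,y)}$, sum over $\alpha$, and use \eqref{eq:orth} for the pair $(h,g^{-1})$.
\end{proof}

\begin{remark}
Here is a check of the phases. Let $L=A_2$, let $g=h$ be a lift of a Coxeter element, and take $\varphi=1$ on the three
one-dimensional systems. Then $\kappa(g,g)=\e(1/36)$, $F_g\cong\Z_3$, and $|R_g\alpha|^2=2/3$ for a root $\alpha$. The theorem gives
\[
S_{M,M}=\tfrac13\e(\tfrac1{36})\bigl(1+2\e(-\tfrac13)\bigr)=\frac{\e(-2/9)}{\sqrt3},\qquad
S_{M,N}=\frac{\e(1/9)}{\sqrt3}\quad(M\ne N).
\]
On the other hand, $g$ is conjugate to some $t_u$. In that description the entries are $\e(-\la x,y\ra)/\sqrt3$,
where $x,y$ run over three vectors of norm $2/9$ with mutual inner products $-1/9$. The two results agree.
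\end{remark}

\subsection{The $S$-matrix of $V_L^G$}

The passage from the twisted $S$-matrices to that of an orbifold model is due to Dong, Ren and Xu \cite{DRX,DRX2}
(compare \cite{DVVV}). We include the short argument in our conventions.

\begin{theorem}\label{thm:orb}
Let $G$ be any finite subgroup of $\Aut(V_L)$. For $X,Y\in\Irr(V_L^G)$,
\begin{equation}\label{eq:orb}
S_{X,Y}=\frac1{|G|}\sum_{\substack{g,h\in G\\gh=hg}}\ \sum_{\substack{M\in\Irr(g,h)\\N\in\Irr(h,g^{-1})}}
\overline{\omega_{X,M}(h)}\,S_{M,N}\,\omega_{Y,N}(g^{-1}).
\end{equation}
Each $S_{M,N}$ is given by Theorem \ref{thm:S} after conjugating $\la g,h\ra$ into $\cN$,
and the fusion rules of $V_L^G$ are then given by Theorem \ref{thm:ver} (1).
If $G\subset\cN$, then the $\omega_{X,M}$ are the irreducible projective characters of $G_M$
for the cocycle of the operators in \eqref{eq:phi}.
\end{theorem}

\begin{proof}
For $v\in V_L^G$, we have $Z_N(v,k,\tau)=\sum_Y\omega_{Y,N}(k)Z_Y(v,\tau)$ for $k\in G_N$.
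If $X$ occurs in $M$, then orthogonality of projective characters gives
\[
Z_X(v,\tau)=\frac1{|G_M|}\sum_{h\in G_M}\overline{\omega_{X,M}(h)}Z_M(v,h,\tau).
\]
We average this over the $[G:G_M]$ modules containing $X$, replace $\tau$ by $-1/\tau$, and apply Theorem \ref{thm:gen} (2).
Comparing the coefficients of $Z_Y$ gives \eqref{eq:orb}.

For $k\in\Aut(V_L)$, the function $Z_M(kv,h,\tau)$ is a trace function of $M\circ k$ for the pair $(k^{-1}gk,k^{-1}hk)$.
So $S_{M,N}$ is invariant under simultaneous conjugation, and Lemma \ref{lem:conj} applies to the abelian group $\la g,h\ra$.
The last assertion follows from Theorem \ref{thm:gen} (3) and Section \ref{S3.3}.
\end{proof}

Only $M=N=V_L$ contributes to $S_{0,0}$, so
\begin{equation}\label{eq:S00}
S_{0,0}=|G|^{-1}|A|^{-1/2}.
\end{equation}
The conformal weight of $X\subset M$ modulo $\Z$ is read off from $\omega_{X,M}(g)$, as $\e(L_0)$ is a choice of $\varphi_M(g)$.
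So the $T$-matrix is determined as well.

\section{Orbifold models having group-like fusions}\label{S5}

\subsection{Gauss sums}

Let $g,h,k\in\Aut(V_L)$ be pairwise commuting elements of finite order.
If $M\in\Irr(g)$ is stable under $h$ and $k$, we define $\psi_M(h,k)$ by
\[
\varphi_M(k)\varphi_M(h)=\psi_M(h,k)\varphi_M(h)\varphi_M(k).
\]
It is a root of unity, and it is alternating and bimultiplicative in $h$ and $k$.
Commutators of this kind are familiar from twisted quantum doubles of abelian groups \cite{MN}. We set
\[
\cG(g,h,k)=\sum_{M\in\Irr(g,h)\cap\Irr(g,k)}\psi_M(h,k).
\]
This number is invariant under simultaneous conjugation. By Lemma \ref{lem:conj}, the next proposition evaluates it in all cases.

\begin{proposition}\label{prop:gauss}
If $g,h,k\in\cN$, then
\[
\cG(g,h,k)=\frac1{|F_g|}\sum_{x\in\Lambda_g/P_gL}\ \sum_{\beta,\gamma}\nu(x,\beta,\gamma).
\]
Here $\beta,\gamma\in L/(1-g)L$ are subject to
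\begin{equation}\label{eq:bg}
P_g\beta=(1-k)x,\qquad P_g\gamma=(h-1)x
\end{equation}
and to $(h-1)\beta+(k-1)\gamma\in(1-g)L$. The number $\nu(x,\beta,\gamma)$ is the scalar by which
$U_{hb}U_{kc}U_b^{-1}U_c^{-1}$ acts on $\Omega_{hx}$. It is given by \eqref{U1} and \eqref{U3}, and depends only on the lattice data.
\end{proposition}

\begin{proof}
Let $M\in\Irr(g)$ and $x\in\Lambda(M)$. Consider
\[
\Sigma_M=\sum_{\beta,\gamma}\tr\bigl(U_{hb}U_{kc}U_b^{-1}U_c^{-1}\,|\,\Omega_{hx}\bigr),
\]
where only \eqref{eq:bg} is imposed. The operators $U_{hb}$ form the system of $M\circ h$.
So if $M$ is not $h$-stable, then the sum over $\beta$ vanishes by \eqref{eq:schur}.
If $M$ is not $k$-stable, then the sum over $\gamma$ vanishes in the same way, after a cyclic permutation in the trace.

Suppose $M$ is stable under both, with operators $\varphi_h,\varphi_k$ on $\Omega$.
We write $U_{hb}=\varphi_hU_b\varphi_h^{-1}$ and apply \eqref{eq:schur} to $T=\varphi_h^{-1}U_{kc}$ on $\Omega_{kx}$. This gives
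\[
\Sigma_M=\frac{|F_g|}d\sum_\gamma\tr\bigl(\varphi_h^{-1}U_{kc}\,|\,\Omega_{kx}\bigr)\tr\bigl(\varphi_hU_c^{-1}\,|\,\Omega_{hx}\bigr).
\]
The second trace is $\chi_M(c^{-1},x)$, formed with $\varphi_h$. The first is
\[
\tr\bigl(\varphi_k^{-1}\varphi_h^{-1}\varphi_kU_c\,|\,\Omega_x\bigr)=\psi_M(h,k)\overline{\chi_M(c^{-1},x)}.
\]
So \eqref{eq:orth} yields
\begin{equation}\label{eq:psi}
\psi_M(h,k)=d\,|F_g|^{-2}\,\Sigma_M.
\end{equation}

Now fix $x$ and sum over the $M$ with $x\in\Lambda(M)$. If \eqref{eq:bg} has a solution, then these are the $M$ with $hx\in\Lambda(M)$.
By Lemma \ref{lem:fin}, $\sum_Md\tr(\,\cdot\,|\,\Omega_{hx})$ is the regular character of a twisted group algebra of $F_g$.
It takes the value $|F_g|\nu(x,\beta,\gamma)$ on our operator if $(h-1)\beta+(k-1)\gamma\in(1-g)L$, and $0$ otherwise.
Summing over $x\in\Lambda_g/P_gL$ completes the proof.
\end{proof}

For $g=1$, the components $\Omega_x$ are one-dimensional and $F_1=0$.
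If $h$ and $k$ fix $\lambda+L\in A$, then \eqref{eq:psi} becomes
\begin{equation}\label{eq:psi1}
\psi_{V_{L+\lambda}}(h,k)=h(b)k(c)b^{-1}c^{-1},\qquad\beta=(1-k)\lambda,\quad\gamma=(h-1)\lambda.
\end{equation}
We call a commuting triple $(g,h,k)$ \emph{trivial} if $\cG(g,h,k)=|A|$.

\begin{lemma}\label{lem:sym}
$(1)$ $\cG(g,h,k)=\overline{\cG(g,k,h)}=\overline{\cG(h,g,k)}$ and $\cG(g,g,k)=\cG(g,1,k)$.

$(2)$ $|\cG(g,h,k)|\le|\Irr(g)|\le|A|$.

$(3)$ In a finite abelian group of automorphisms, the set of trivial triples is closed under permutations
and under products in any one entry.
\end{lemma}

\begin{proof}
The first equality in (1) is clear, and the last one holds because $\e(L_0)$ commutes with $\varphi_M(k)$.
Let $\mathcal T(g,h)$ be the space with basis $Z_M(\,\cdot\,,h,\,\cdot\,)$, $M\in\Irr(g,h)$, and let $k^*f(v,\tau)=f(kv,\tau)$.
Then $k^*Z_M$ is a multiple of $Z_{M\circ k}$, and it equals $\overline{\psi_M(h,k)}Z_M$ if $M$ is $k$-stable.
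So $k^*$ has trace $\overline{\cG(g,h,k)}$ on $\mathcal T(g,h)$.
The transformation in Theorem \ref{thm:gen} (2) is an isomorphism $\mathcal T(g,h)\to\mathcal T(h,g^{-1})$, as its fourth power is the identity.
It commutes with $k^*$. Hence $\cG(g,h,k)=\cG(h,g^{-1},k)=\overline{\cG(h,g,k)}$.

In particular, $|\Irr(g)|=\cG(g,1,1)=\cG(1,g,1)\le|A|$, which proves (2).
Thus $(g,h,k)$ is trivial if and only if $|\Irr(g)|=|A|$ and every $M\in\Irr(g)$ is stable under $h,k$ with $\psi_M(h,k)=1$.
This condition is closed under products in $h$, and (3) follows from (1).
\end{proof}

\subsection{A criterion for a group-like fusion}

\begin{theorem}\label{thm:gl}
Let $L$ be a positive definite even lattice and $G$ any finite subgroup of $\Aut(V_L)$. Then
\begin{equation}\label{eq:rank}
|\Irr(V_L^G)|=\frac1{|G|}\sum\cG(g,h,k),
\end{equation}
where the sum is over the pairwise commuting triples in $G$. If $V_L^G$ has a group-like fusion, then $G$ is abelian,
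and hence conjugate into $\cN$. For an abelian group $G=\la g_1,\dots,g_r\ra\subset\cN$,
the VOA $V_L^G$ has a group-like fusion if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $(1-g_i)L^\circ\subset L$ for all $i$.
\item[(b)] $g_i(b)g_j(c)=cb$ for all $i<j$ and $\lambda\in L^\circ$, where $b$ and $c$ lie over $(1-g_j)\lambda$ and $(g_i-1)\lambda$.
\item[(c)] $\cG(g_i,g_j,g_l)=|L^\circ/L|$ for all $i<j<l$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number of irreducible projective representations of $G_M$ with the cocycle of $\varphi_M$ is the number of regular classes.
It equals $|G_M|^{-1}\sum\psi_M(h,k)$, summed over the commuting pairs in $G_M$.
Summing over the $G$-orbits of twisted modules, we get \eqref{eq:rank} from Theorem \ref{thm:gen} (3).

By \eqref{eq:S00}, $V_L^G$ has a group-like fusion if and only if $|\Irr(V_L^G)|=|G|^2|A|$.
By \eqref{eq:rank} and Lemma \ref{lem:sym} (2), this happens if and only if $G$ is abelian and all triples are trivial.

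By \eqref{eq:psi1}, conditions (a) and (b) say that all triples $(1,g_i,g_j)$ are trivial.
By Lemma \ref{lem:sym} (1), this is equivalent to the triviality of all triples of generators with a repeated entry.
Condition (c) covers the remaining triples of generators, and Lemma \ref{lem:sym} (3) finishes the proof.
\end{proof}

For $r=1$, the theorem is Lam's criterion \cite{Lam}, which contains that of \cite{ALY}.

\begin{remark}
Neither (b) nor (c) can be dropped. Let $\theta\in O(\widehat L)$ be the central involution given on the double cover by
$a\mapsto(-1)^{|\alpha|^2/2}a^{-1}$. For $L=A_1=\Z\alpha$, the group $\la\theta,t_{\alpha/4}\ra$ satisfies (a), but (b) fails for $\lambda=\alpha/2$.

Next let $L=E_8$, so that (a) and (b) always hold. Let $g$ be a lift of a fixed-point-free isometry of order $2$, $3$ or $5$.
For $\gamma\in L$, the automorphism $t_{R_g\gamma}$ commutes with $g$.
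By \eqref{U1}, $U_cU_aU_c^{-1}=\e(\la R_g\gamma,\alpha\ra)U_a$, so it is implemented by $U_c$ on a $g$-system.
Since $R_gL\ne L$, there are $\beta,\gamma\in L$ with $\la R_g\gamma,\beta\ra\notin\Z$.
Then (c) fails for $\la g,t_{R_g\beta},t_{R_g\gamma}\ra$.
\end{remark}

The next lemma shows that (c) can be tested on a single twisted module.

\begin{lemma}\label{lem:const}
Suppose an abelian group $G\subset\cN$ satisfies {\rm(a)} and {\rm(b)}, and let $g,h,k\in G$.
Then $|\Irr(g)|=|A|$, every $M\in\Irr(g)$ is $G$-stable, and $\psi_M(h,k)$ is independent of $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sym} (3), all triples having an entry $1$ are trivial. This gives the first two assertions.
It also shows that $V_L^{\la g,h\ra}$ has a group-like fusion, by Theorem \ref{thm:gl}.
So its $S$-matrix has no zero entry. For $X\subset M\in\Irr(g)$ and $Y\subset N\in\Irr(h)$, the sum \eqref{eq:orb} has a single term.
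Hence $S_{M,N}\ne0$ for all $M,N$. This matrix intertwines the diagonal actions of $k^*$ on $\mathcal T(g,h)$ and $\mathcal T(h,g^{-1})$.
Therefore $\psi_M(h,k)=\psi_N(g^{-1},k)$ for all $M,N$.
\end{proof}

By the Schur--Zassenhaus theorem, every subgroup of $O(L)$ of odd order lifts isomorphically to $O(\widehat L)$.

\begin{corollary}\label{cor:odd}
Let $G\subset O(\widehat L)$ have odd order. Then $V_L^G$ has a group-like fusion if and only if
$G$ is abelian and acts trivially on $L^\circ/L$.
\end{corollary}

\begin{proof}
We have to deduce (b) and (c) from (a). The root of unity \eqref{eq:psi1} has odd order, and it is $\pm1$ because we may take $b,c$ in the double cover.
This proves (b). By Lemma \ref{lem:const}, it remains to find, for each $g\in G$, one $M\in\Irr(g)$ with $\psi_M=1$ on $G\times G$.

The element $g$ acts over $L^g$ by a sign character of odd order, so $0\in\Lambda_g$.
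The group $F_g$ is killed by the order of $g$, so $|F_g|$ is odd.
By Lemma \ref{lem:fin}, the number of $M$ with $0\in\Lambda(M)$ is odd. The involution $\theta$ permutes them, so one such $M$ is $\theta$-stable.
We normalize $\varphi=\varphi_M(\theta)$ by $\varphi^2=1$.

For $\alpha,\beta\in L_g$, conjugation by $U_b$ sends $U_a\varphi$ to a unit multiple of $U_{a'}\varphi$, with $a'$ over $\alpha+2\beta$.
As $2F_g=F_g$, the number $|\tr(U_a\varphi\,|\,\Omega_0)|$ is independent of $\alpha\in L_g$, and it is $1$ by \eqref{eq:orth}.
So the dimensions $d_\pm$ of the two eigenspaces of $\varphi$ on $\Omega_0$ differ by $1$.
For $h\in G$, we have $\psi_M(\theta,h)=1$, since $\theta$ and $h$ have coprime orders.
Hence the $\varphi_M(h)$ preserve both eigenspaces. Taking determinants gives $\psi_M(h,k)^{d_\pm}=1$, and so $\psi_M(h,k)=1$.
\end{proof}

\subsection{Group structure of $\Irr(V_L^G)$}

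When $V_L^G$ has a group-like fusion, \eqref{eq:orb} has a single term and gives the nondegenerate form $\bl$, which determines the group law.
For cyclic groups we obtain a closed formula. If $g\in\cN$ has finite order and $g=t_\mu g_0$,
where $\mu\in E^g$ and $g_0$ fixes the elements over $L^g$, then one may take $x=\mu$ below.

\begin{theorem}\label{thm:cyc}
Let $g\in\cN$ have order $n$ and satisfy $(1-g)L^\circ\subset L$. Choose $x\in\Lambda_g$. Then
\[
f(\lambda)=n\la\lambda,x\ra+\frac n2|\lambda-P_g\lambda|^2
\]
defines a homomorphism $f:L^\circ/L\to\Q/\Z$. On the group
\[
\mathcal E=\{(\lambda,\xi,i)\in L^\circ/L\times\Q/\Z\times\Z\mid n\xi=f(\lambda)\},
\]
consider the quadratic form
\[
(\lambda,\xi,i)\mapsto\tfrac12|\lambda|^2+i\xi+i^2\bigl(\rho_g+\tfrac12|x|^2\bigr)\in\Q/\Z.
\]
Then $(\Irr(V_L^{\la g\ra}),\qf)$ is isometric to the quotient of $\mathcal E$ by the radical of the associated bilinear form.
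\end{theorem}

\begin{proof}
Put $I=\Irr(V_L^{\la g\ra})$, which is a group by Theorem \ref{thm:gl}. Choose $M\in\Irr(g)$ with $x\in\Lambda(M)$.
Let $W\in I$ be the eigenspace of $\e(L_0)$ in $M$ which contains $1\otimes\Omega_x$. Then $\qf(W)=\rho_g+|x|^2/2$.
Let $V_j\subset V_L$ be the $\e(j/n)$-eigenspace of $g$. By \eqref{eq:orb}, $\bl(X,V_j)=ij/n$ if $X$ occurs in a $g^i$-twisted module.
Hence the $n|A|$ constituents of the untwisted modules form a subgroup $I_0$, and $I=I_0+\Z W$.

For $X\in I_0$, define $\lambda(X)\in A$ by $X\subset V_{L+\lambda(X)}$, and put $\xi(X)=\bl(X,W)$.
By \eqref{eq:orb}, $\bl(X,X')=\la\lambda(X),\lambda(X')\ra$ on $I_0$. So $X\mapsto(\lambda(X),\xi(X))$ is a homomorphism.
It is injective, since $\xi(V_j)=j/n$.

We claim that $n\xi(X)=f(\lambda)$ for any representative $\lambda$ of $\lambda(X)$.
Choose $\varphi=\varphi_{V_{L+\lambda}}(g)$ to be the identity on $X$, so that $\varphi^n=1$.
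Then $S_{X,W}=S_{V_{L+\lambda},M}/n$. In Theorem \ref{thm:S} for the pair $(1,g)$ with $y=x$, we have $\kappa(1,g)>0$,
and there is only one term, namely that of $\alpha=(1-g)\lambda$ and $\lambda\in\Lambda(V_{L+\lambda})$.
This term is nonzero. An element of $F_g$ with a nonzero trace in an irreducible projective representation acts as a scalar,
so $U_a$ acts on $\Omega_x$ as a scalar $u$. Putting $\chi=\chi_{V_{L+\lambda}}(a,\lambda)$, we get
\[
\e(\xi(X))=\e\bigl(\tfrac18|\alpha|^2+\la\lambda,x\ra\bigr)\,u/\chi.
\]
The element $\zeta=a\cdot ga\cdots g^{n-1}a$ lies in the circle. Computing $(U_a\varphi)^n$ on the system of $V_{L+\lambda}$ gives $\chi^n=\zeta$.
On $\Omega_x$ we have $U_{g^ia}=U_a$ by \eqref{U2}. So \eqref{U1} gives $u^n=\e(\sigma/4)\zeta$, where
$\sigma=\sum_{0\le i<j<n}\la K_gg^i\alpha,g^j\alpha\ra$.
With $\eta=\lambda-P_g\lambda$, we have $\alpha=(1-g)\eta$, $K_g\alpha=(1+g)\eta$ and $\sum_ig^i\eta=0$. Hence
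\[
\sigma=\sum_{i=0}^{n-1}\la g^i\eta+g^{i+1}\eta,\ g^{i+1}\eta-\eta\ra=n\bigl(|\eta|^2+\la\eta,g\eta\ra\bigr).
\]
As $|\alpha|^2=2|\eta|^2-2\la\eta,g\eta\ra$, we find $n|\alpha|^2/8+\sigma/4=n|\eta|^2/2$. This proves the claim.

It follows that $f$ is a homomorphism on $A$. By counting, $I_0$ is isomorphic to the group of pairs $(\lambda,\xi)$ with $n\xi=f(\lambda)$.
So $(\lambda(X),\xi(X),i)\mapsto X+iW$ is a surjective homomorphism $\mathcal E\to I$, and it preserves the quadratic forms.
Its kernel is the radical, because $\bl$ is nondegenerate.
\end{proof}

\begin{remark}
Let $g$ have odd order $n$, be fixed-point-free on $L$, and act trivially on $A$. Then $x=0$ and $n\lambda\in L$ for $\lambda\in L^\circ$.
So $2f=nf=0$, and hence $f=0$. Thus $\Irr(V_L^{\la g\ra})$ is the orthogonal sum of $A$ and a space of order $n^2$,
on which $\qf(iW+jV_1)=ij/n+i^2\rho_g$.

For the lattices of \cite{ALY} with a self-dual code $\mathcal C$, we have $n=p$ and $\rho_g=d(p^2-1)/(24p)$,
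where $d$ now denotes the length of the codes. The second summand is $\Z_p^2$, except when $p=3$ and $3\nmid d$.
In that case, which is excluded in \cite{ALY} and falls under \cite{Lam}, it is $\Z_9$.
If $\mathcal C$ is not self-dual, then the fusion rules are given by Theorem \ref{thm:orb}.
\end{remark}

\appendix
\section{Two transformation formulas}

We prove the transformation laws used in Lemma \ref{lem:Phi}.
The method is the Mellin transform argument which Weil \cite{Wei} used for the Dedekind eta function,
and the first formula is a classical law for generalized eta functions.

\begin{proposition}\label{prop:app}
For $(s,t)\in(\Q/\Z)^2$ different from $(0,0)$,
\begin{align*}
D_{s,t}(-1/\tau)&=D_{t,-s}(\tau)+2\pi\ii\saw s\saw t+\delta_s\log|1-\e(t)|-\delta_t\log|1-\e(s)|,\\
J_{s,t}(-1/\tau)&=J_{t,-s}(\tau)-\log(\tau/\ii)+\frac{\pi\ii}2\cot\pi s\cot\pi t.
\end{align*}
\end{proposition}

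\begin{proof}
It is enough to take $-1/\tau=\ii y$ with $y>0$. Set
\[
\zeta(z,s)=\sum_{0<n\in s+\Z}n^{-z},\qquad F(z,s)=\sum_{k\ge1}\e(ks)k^{-z},
\]
and put $\zeta^\pm(z,s)=\zeta(z,s)\pm\zeta(z,-s)$ and $F^\pm(z,s)=F(z,s)\pm F(z,-s)$.
Hurwitz's formula \cite[Chapter 12]{Apo} states that
\begin{align*}
\zeta^+(1-z,s)&=2\Gamma(z)(2\pi)^{-z}\cos(\pi z/2)F^+(z,s),\\
\zeta^-(1-z,s)&=-2\ii\,\Gamma(z)(2\pi)^{-z}\sin(\pi z/2)F^-(z,s).
\end{align*}
Let $D^0_{s,t}(y)$ and $J^0_{s,t}(y)$ be the triple series in $D_{s,t}(\ii y)$ and $J_{s,t}(\ii y)$.
For $\operatorname{Re}z>1$, their Mellin transforms are
\[
\tfrac12\Gamma(z)(2\pi)^{-z}\sum_\pm\zeta^\pm(z,s)F^\pm(1+z,t),\qquad
\tfrac12\Gamma(z)(2\pi)^{-z}\sum_\pm\zeta^\pm(1+z,s)F^\pm(z,t).
\]
By Hurwitz's formula and $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$, these are equal to
\begin{align*}
\widetilde D_{s,t}(z)&=\frac{F^+(1-z,s)F^+(1+z,t)}{4\cos(\pi z/2)}-\ii\,\frac{F^-(1-z,s)F^-(1+z,t)}{4\sin(\pi z/2)},\\
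\widetilde J_{s,t}(z)&=\frac{\zeta^+(1+z,s)\zeta^+(1-z,t)}{4\cos(\pi z/2)}+\ii\,\frac{\zeta^-(1+z,s)\zeta^-(1-z,t)}{4\sin(\pi z/2)}.
\end{align*}
Both are invariant under $(s,t,z)\mapsto(t,-s,-z)$ and decay exponentially in vertical strips.
We move the line of the inverse Mellin transform from $\operatorname{Re}z=3/2$ to $\operatorname{Re}z=-3/2$.
Then $D^0_{s,t}(y)-D^0_{t,-s}(1/y)$ is the sum of the residues of $\widetilde D_{s,t}(z)y^{-z}$ at $z=1,-1,0$, and likewise for $J$.

For $\widetilde D$ we use
\[
F^+(0,s)=-1,\qquad F^+(2,s)=2\pi^2B_2(s),\qquad F^-(1,s)=-2\pi\ii\saw s,
\]
together with $F^+(1,s)=-2\log|1-\e(s)|$ for $s\ne0$ and $F^+(1+z,0)=2/z+O(1)$. The three residues are
\[
\frac{\pi B_2(t)}y,\qquad-\pi B_2(s)y,\qquad2\pi\ii\saw s\saw t+\delta_s\log|1-\e(t)|-\delta_t\log|1-\e(s)|.
\]
Since $D_{s,t}(\ii y)=D^0_{s,t}(y)+\pi yB_2(s)$, the first formula follows.

For $\widetilde J$ we use
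\[
\zeta^+(0,s)=-\delta_s,\qquad\zeta^-(1,s)=\pi\cot\pi s,\qquad\zeta^+(1+z,s)=\frac2z+2\gamma_E-2\varpi^+(s)+O(z),
\]
together with $\zeta^+(2,s)=4\pi^2/|1-\e(s)|^2$ for $s\ne0$. The three residues are
\[
\frac{2\pi\delta_t}{y|1-\e(s)|^2},\qquad-\frac{2\pi y\delta_s}{|1-\e(t)|^2},\qquad
\log y+\varpi^+(s)-\varpi^+(t)+\frac{\pi\ii}2\cot\pi s\cot\pi t.
\]
Since $J_{s,t}(\ii y)=J^0_{s,t}(y)-\varpi^+(s)+2\pi y\delta_s/|1-\e(t)|^2$ and $\log y=-\log(\tau/\ii)$, the second formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$,
Comm. Math. Phys. 253 (2005).

\bibitem{ALY} T. Abe, C.H. Lam and H. Yamada, Extensions of tensor products of $\Z_p$-orbifold models of the lattice
vertex operator algebra $V_{\sqrt2A_{p-1}}$, J. Algebra 510 (2018).

\bibitem{Apo} T.M. Apostol, Introduction to Analytic Number Theory, Springer, 1976.

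\bibitem{BEKT} B. Bakalov, J. Elsinger, V.G. Kac and I. Todorov, Orbifolds of lattice vertex algebras, arXiv:2210.11936.

\bibitem{BK} B. Bakalov and V.G. Kac, Twisted modules over lattice vertex algebras,
in: Lie Theory and Its Applications in Physics V, World Scientific, 2004, 3--26.

\bibitem{BM} A. Borel and G.D. Mostow, On semi-simple automorphisms of Lie algebras, Ann. of Math. 61 (1955).

\bibitem{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem{DVVV} R. Dijkgraaf, C. Vafa, E. Verlinde and H. Verlinde, The operator algebra of orbifold models,
Comm. Math. Phys. 123 (1989).

\bibitem{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{DL} C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators,
J. Pure Appl. Algebra 110 (1996).

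\bibitem{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine,
Comm. Math. Phys. 214 (2000).

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, Algebra Number Theory 9 (2015).

\bibitem{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, Adv. Math. 321 (2017); arXiv:1507.03306.

\bibitem{DRX2} C. Dong, L. Ren and F. Xu, $S$-matrix in orbifold theory, arXiv:2009.02612.

\bibitem{DXY} C. Dong, F. Xu and N. Yu, The $3$-permutation orbifold of a lattice vertex operator algebra, arXiv:1611.05982.

\bibitem{EMS} J. van Ekeren, S. M\"oller and N.R. Scheithauer, Construction and classification of holomorphic vertex operator algebras,
J. Reine Angew. Math. 759 (2020).

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.

\bibitem{GLM} C. Galindo, S. Lentner and S. M\"oller, Computing $G$-crossed extensions and orbifolds of vertex operator algebras,
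arXiv:2409.16357.

\bibitem{GR} T. Gannon and A. Riesen, Orbifolds of pointed vertex operator algebras I, arXiv:2410.00809.

\bibitem{Hua} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture, Commun. Contemp. Math. 10 (2008).

\bibitem{Lam} C.H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions,
Lett. Math. Phys. 110 (2020); arXiv:1805.10778.

\bibitem{Lep} J. Lepowsky, Calculus of twisted vertex operators, Proc. Natl. Acad. Sci. USA 82 (1985).

\bibitem{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules,
Contemp. Math. 193 (1996).

\bibitem{MN} G. Mason and S.-H. Ng, Group cohomology and gauge equivalence of some twisted quantum doubles,
Trans. Amer. Math. Soc. 353 (2001).

\bibitem{McR} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory,
Comm. Math. Phys. 383 (2021).

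\bibitem{Miy} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).

\bibitem{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra,
J. Algebra 274 (2004).

\bibitem{Mol} S. M\"oller, A cyclic orbifold theory for holomorphic vertex operator algebras and applications, arXiv:1611.09843.

\bibitem{Rie} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem{Wei} A. Weil, Sur une formule classique, J. Math. Soc. Japan 20 (1968).

\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
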